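# Exact Two-Body Gadgets for Many-Body Coupling and Their Optimal Energy Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-perturbative gadgets produce an $n$-body interaction $\alpha Z^{\otimes n}$ in a dressed low-energy subspace. The domain-wall gadget of Headley and Chancellor uses three- and five-body terms, needs couplings of order $n^2$ to keep a fixed gap, and responds ever more weakly to single-qubit driving as $n$ grows. We construct an exact gadget from two-body terms on a quasi-one-dimensional strip. It has a fixed gap, a fixed response to driving, and couplings of order $n\,\mathrm{polylog}\,n$. A sum rule shows that every few-body gadget with a fixed response needs couplings of order $n$, whatever its geometry or number of ancillae. With all-to-all connectivity, a transverse-field Ising gadget meets this bound up to a constant. We also give a two-body chain of degree four, with couplings of order $n^2$, that can implement any number of non-commuting Pauli strings on shared qubits.

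## 1 Introduction

This work determines how strong two-body couplings must be to produce an $n$-body interaction while the qubits involved can still be driven. Such interactions are wanted in continuous-time quantum computing, for example to flip a whole minor-embedding chain. Perturbative gadgets supply them approximately, at an energy scale exponential in $n$. Appendix A reviews that literature.

Headley and Chancellor [1] obtained the interaction exactly from a chain in which odd data parity forces a mobile domain wall. Their construction leaves three difficulties.

1. It needs three- or five-body terms. They suggest that two-body systems might reproduce the coupling approximately, and leave this open.
2. At confinement strength $\gamma$, their eigenvalue formula puts the next domain-wall level only $\Theta(\gamma/n^2)$ above the dressed one. A physical bit flip is weakened by a factor $\Theta(n^{-1/2})$ at mid-chain and $\Theta(n^{-3/2})$ at the ends.
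3. Several gadgets cannot in general be placed on shared qubits.

The table compares exact gadgets. Here $\Delta$ is the gap, $J$ is the total coupling on a qubit, and $S$ is the factor by which a bit flip is weakened.

| Gadget | Terms | Geometry | $J/\Delta$ | $S$ |
|---|---|---|---|---|
| Classical counter [2] | 2-body | all-to-all | $O(n)$ | $0$ |
| Domain wall [1] | 3- to 5-body | chain | $\Theta(n^2)$ | $O(n^{-1/2})$ |
| Theorem 1 | 2-body | strip of polylogarithmic width | $O(n\log^{10}n)$ | any constant below 1 |
| Theorem 3 | 2-body Ising | all-to-all | $O(n)$ | $\ge 0.66$ |
| Theorem 4 | 2-body | planar chain, degree 4 | $O(n^2)$ | $1-O(\lvert\alpha\rvert/\Delta)$ |

Theorem 1 is the main construction and removes the first two difficulties. Theorem 2 shows that two-body gadgets obey $J\ge n|\alpha|S^2/2$, so for $\alpha$ proportional to $\Delta$ the linear scaling is optimal. Theorem 4 removes the third difficulty.

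Section 2 gives the definitions and the idea. Section 3 introduces a chain of rotors, Section 4 turns it into a qubit gadget, and Section 5 treats encoded operators. Section 6 proves the lower bound and attains it. Section 7 covers overlapping gadgets, and Section 8 concludes.

## 2 Conceptual Description

Label the data basis states by $z\in\{0,1\}^n$, where $n\ge2$, and write $|z|$ for the Hamming weight. Following [1], consider block-diagonal Hamiltonians
$$H=\sum_z|z\rangle\langle z|\otimes H(z).$$
We call $H$ an *exact $(\alpha,\Delta,S)$-gadget* if two conditions hold.

- Each $H(z)$ has a unique ground state $\psi_z$, with energy $E_0+\alpha(-1)^{|z|}$ and a gap of at least $\Delta$.
- Phases can be chosen so that $\langle\psi_z|\psi_{z'}\rangle$ is real and at least $S$ whenever $z$ and $z'$ differ in one bit.

The isometry $W|z\rangle=|z\rangle|\psi_z\rangle$ defines the dressed states. For $|\alpha|<\Delta/2$ they are the $2^n$ lowest levels, and $W^\dagger HW=E_0+\alpha Z^{\otimes n}$. The second condition is a quantitative form of the non-perturbative criterion of [1].

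To define the *strength* $J$, expand $H$ in Pauli strings. Sum the absolute coefficients of the terms acting on a given qubit, and take the maximum over qubits.

The main construction is a chain of springs and masses, clamped at one end. Each data bit changes the rest length of one spring by half the period of a weak cosine potential at the free end. A change of coordinates then shows that the whole spectrum depends only on the parity.

The excitations are sound waves, whose gap falls as $1/n$ instead of $1/n^2$. We make the last mass heavy, so that its position stays sharp enough to feel the cosine. The other masses are light, so that their fluctuations tolerate the shift caused by a bit flip. Finally, each coordinate is stored in a register with one excited qubit, which makes every term two-body.

## 3 Rotor Chain Gadgets

This section builds a finite-dimensional chain that has an exact shift symmetry and the gap of a harmonic chain.

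**Setup and Notation.** Fix $\beta\in(0,1]$ and an energy $\omega>0$. Let $L=2n$, and let $\ell$ be the least even integer above $C_0\ln L$, where $C_0$ is a large constant depending on $\beta$. Put
$$q=\ell^3,\qquad \kappa=\frac{\beta L\omega}{\ell^2},\qquad \mu_L=\frac{\beta}{\omega\ell^2},\qquad \mu_a=\mu=\frac{\mu_L}{L\ell^2}\quad(a<L).$$
Note that $\sqrt{\kappa\mu}=\beta/\ell^3$. The coordinates $\theta_1,\dots,\theta_L$ have momenta $p_a$, and $\theta_0=0$. Write
$$y_a=\theta_a-\theta_{a-1},\qquad Q_b=\sum_{a\ge b}p_a .$$

A quantity is *negligible* if it is at most $\mathrm{poly}(L,\ell)\,e^{-c\ell}$, with energies measured in units of $\omega$. The polynomial and $c>0$ depend only on $\beta$. Increasing $C_0$ makes a negligible quantity smaller than any given constant, uniformly in $n$.

### 3.1 The harmonic chain

Our reference system on $\mathbb R^L$ is
$$H_{\rm osc}=\sum_{a=1}^L\Big(\frac{\kappa y_a^2}{2}+\frac{p_a^2}{2\mu_a}\Big)=\tfrac12\theta^TK\theta+\tfrac12p^TM^{-1}p .$$
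Denote its Gaussian ground state by $\Phi$ and its ground energy by $E$.

**Lemma 1.** *The gap of $H_{\rm osc}$ is at least $0.9\,\omega$. In the state $\Phi$,*
$$\operatorname{Var}\theta_L\le\frac{\ell^2}{2\beta},\qquad \operatorname{Var}y_a\le\frac{\ell^3}{\beta},\qquad \operatorname{Var}Q_b\le\frac{\beta}{\ell^2}.$$

*Proof.* The gap is the lowest frequency $\omega_1$. Since $(K^{-1})_{ab}=\min(a,b)/\kappa$,
$$\omega_1^{-2}\le\operatorname{Tr}K^{-1}M\le\frac{L\mu_L+L^2\mu}{\kappa}=\frac{1+\ell^{-2}}{\omega^2}.$$

The covariance matrices of $p$ and $\theta$ are $\frac12K\#M$ and $\frac12K^{-1}\#M^{-1}$. Here $K\#M=M^{1/2}(M^{-1/2}KM^{-1/2})^{1/2}M^{1/2}$ is the matrix geometric mean. Ando's inequality [3] states that
$$R^T(K\#M)R\le(R^TKR)\#(R^TMR) \tag{1}$$
for positive definite $K,M$ and any $R$ with independent columns. For a single column $v$, the right side is $\sqrt{v^TKv\;v^TMv}$. Applied to $K^{-1}$ and $M^{-1}$, this gives
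$$\operatorname{Var}\theta_L\le\tfrac12\sqrt{L/(\kappa\mu_L)},\qquad \operatorname{Var}y_a\le\tfrac12\sqrt{2/(\kappa\mu)},$$
which imply the first two bounds.

For the third, write $Q_b=\rho\cdot p+w\cdot p$ with $\rho_a=a/L$ and $w_a=\mathbf 1_{a\ge b}-a/L$. The single-column bound gives
$$\operatorname{Var}(\rho\cdot p)\le\frac{\beta}{2\ell^2}\sqrt{1+\ell^{-2}} .$$
The vector $w$ has $w_0=w_L=0$ and total variation at most 2. Apply (1) with $R$ the inclusion of the first $L-1$ coordinates. Then
$$\operatorname{Var}(w\cdot p)\le\tfrac12\sqrt{\kappa\mu}\;w^T\mathcal D^{1/2}w,$$
where $\mathcal D$ is the Dirichlet Laplacian. Its eigenvectors are $e_k(a)=\sqrt{2/L}\sin(\pi ka/L)$, with eigenvalues $\lambda_k=4\sin^2(\pi k/2L)\ge4k^2/L^2$.

Summation by parts gives $\lambda_k|e_k\cdot w|\le2\sqrt{2\lambda_k/L}$. Hence $w^T\mathcal D^{1/2}w\le\sum_{k<L}4/k$, and
$$\operatorname{Var}(w\cdot p)\le2\beta(1+\ln L)/\ell^3 .$$
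For large $C_0$, adding the two standard deviations proves the claim. ∎

### 3.2 Finite rotors

Now let each $\theta_a$ take values in $\mathbb Z_q$, so that $p_a\in\frac{2\pi}{q}\mathbb Z\cap(-\pi,\pi]$. The spring potential must be replaced by a periodic one.

Set $u=\kappa q^2$. Start from the $q$-periodic function equal to $\kappa y^2/2$ for $|y|\le q/8$ and to $2u$ for $q/8<|y|\le q/2$. Convolve it with a normal density of variance $\ell^2$, subtract $\kappa\ell^2/2$, and discard the Fourier modes $e^{iky}$ with $|k|>1$. Call the result $U$.

The discarded coefficients are at most $2ue^{-k^2\ell^2/2}$, and the normal density has negligible mass beyond distance $q/16$. So $U$ is even, $|U|\le3u$, and for a negligible $\varepsilon$,
$$\begin{aligned}
|U(y)-\kappa y^2/2|&\le\varepsilon &&\text{for }|y|\le q/16,\\
U(y)&\ge\kappa y^2/2-\varepsilon &&\text{for }|y|\le q/4,\\
U(y)&\ge u &&\text{for }q/4\le|y|\le q/2 .
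\end{aligned}\tag{2}$$
With $\Pi_a$ the projector onto $|p_a|\le2$, the rotor chain is
$$H_q=\sum_{a=1}^L\Big[U(y_a)+\frac{p_a^2}{2\mu_a}+12u\,(1-\Pi_a)\Big].$$

**Lemma 2.** *$H_q$ has a unique ground state $\Omega$ and a gap of at least $0.8\,\omega$. The expectations of $\cos(\pi\theta_L/\ell)$, and of $\exp(i\ell\sum_ix_iQ_{2i})$ for $x_i\in\{0,\pm1\}$, differ negligibly between $\Omega$ and $\Phi$.*

*Proof.* We bound $H_q$ below by a compression of $H_{\rm osc}$ and then exhibit a trial state. The intermediate system is
$$H_{\mathbb T}=\sum_a\big[U(y_a)+p_a^2/2\mu_a\big]$$
on the continuous torus $(\mathbb R/q\mathbb Z)^L$.

*From the rotors to the torus.* Let $\mathcal I$ be the isometry sending each momentum eigenstate of the rotors to the same plane wave on the torus. The operator $U(y_a)$ changes $p_a$ and $p_{a-1}$ by at most 1, and $2+1<\pi$. Its rotor version and its compression by $\mathcal I$ therefore agree on the range of $\Pi_a\Pi_{a-1}$, where $\Pi_0=1$.

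Their difference is Hermitian with norm at most $6u$. It is thus bounded below by $-6u[(1-\Pi_a)+(1-\Pi_{a-1})]$. The last term of $H_q$ compensates for this, giving
$$H_q\ge\mathcal I^\dagger H_{\mathbb T}\mathcal I . \tag{3}$$
The two quadratic forms are equal on the range of $\Pi=\prod_a\Pi_a$.

*From the torus to $\mathbb R^L$.* We use the IMS localization method [4]. Let $\chi(y)$ equal 1 for $|y|\le q/4$, equal $\cos(\pi|y|/q-\pi/4)$ for $q/4\le|y|\le3q/4$, and vanish elsewhere. Then $\sum_j\chi(y+jq)^2=1$. Consequently $\mathcal Vf=f\prod_a\chi(y_a)$ is an isometry from periodic functions into $L^2(\mathbb R^L)$.

Cross terms in the kinetic energy vanish, because $\sum_j(\chi\chi')(y+jq)=0$. So $\mathcal V^\dagger H_{\rm osc}\mathcal V$ is the torus kinetic energy plus a periodic potential for each $y_a$. That potential equals $\kappa y^2/2$ for $|y|\le q/4$. Elsewhere it is at most $\frac9{32}u+\pi^2/(\mu q^2)\le u$. By (2),
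$$H_{\mathbb T}\ge\mathcal V^\dagger H_{\rm osc}\mathcal V-L\varepsilon . \tag{4}$$
By (3), (4) and the min–max principle, the two lowest eigenvalues of $H_q$ are at least $E$ and $E+0.9\,\omega$, up to negligible errors.

*The trial state.* Let $\xi=\prod_a\xi_0(y_a)$, where $\xi_0$ falls linearly from 1 at $|y|=q/32$ to 0 at $|y|=q/16$. Put $f=\xi\Phi$. Its support lies inside one period, so it is also a function on the torus.

By Lemma 1, $\Pr(|y_a|>q/32)\le2e^{-c\ell^3}$. Thus $\|f-\Phi\|\le\sqrt{2L}\,e^{-c\ell^3/2}$, and
$$\langle f|H_{\rm osc}-E|f\rangle=\sum_a\frac{\|(\partial_{\theta_a}\xi)\Phi\|^2}{2\mu_a}$$
is negligible. By (2), $\langle f|H_{\mathbb T}|f\rangle$ exceeds $E$ at most negligibly.

Next we bound the momentum tail of $f$ on the torus. Let $F(p)=(2-2\sin p/p)^\ell$. Then $0\le F\le4^\ell$ everywhere, $F\le3^{-\ell}$ for $|p|\le1$, and $F\ge1$ for $|p|>2$. The operator $F(p_a)$ is a combination of translations by at most $\ell$. So $F(p_a)f$ is still supported inside one period, and has the same norm on the torus as on $\mathbb R^L$. Therefore
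$$\|(1-\Pi_a)f\|\le\|F(p_a)f\|\le3^{-\ell}+4^\ell\big[\Pr(|p_a|>1)^{1/2}+\|f-\Phi\|\big].$$
This is negligible, since $p_a=Q_a-Q_{a+1}$ (with $Q_{L+1}=0$) has variance at most $4\beta/\ell^2$ in $\Phi$.

Take $\phi=\Pi f$, which is a state of the rotors. The projection does not increase the kinetic energy, and it changes the potential energy by at most $6Lu\|f-\phi\|$. Hence $\langle\phi|H_q|\phi\rangle$ exceeds $E$ at most negligibly, while $1-\|\phi\|$ is negligible. Together with the eigenvalue bounds, this proves the gap. It also shows that $\|\Omega-\phi\|$ is negligible for a suitable phase of $\Omega$.

The operators in the lemma act on $\phi$ in the same way in the rotor and torus models, because $\pi/\ell\le1$. They move each $y_a$ by at most $\ell$, so their expectations in $f$ agree on the torus and on $\mathbb R^L$. Finally, $f$ is negligibly far from both $\phi$ and $\Phi$. ∎

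Rotors with $O(\log^3n)$ levels thus suffice to reproduce the gap and fluctuations of the harmonic chain.

## 4 Forming the Gadget

We now attach the data qubits and express the rotors through two-body qubit terms.

**Coupling the data.** In $H_q$, replace $U(y_{2i})$ by $U(y_{2i}-\ell z_i)$ and add $\lambda\cos(\pi\theta_L/\ell)$. The cosine is well defined because $2\ell$ divides $q$. Call the result $H(z)$.

The shift $T_z=\exp(-i\ell\sum_iz_iQ_{2i})$ moves $y_{2i}$ by $\ell z_i$ and $\theta_L$ by $\ell|z|$. It follows that
$$T_z^\dagger H(z)T_z=H_q+(-1)^{|z|}\lambda\cos(\pi\theta_L/\ell). \tag{5}$$
This identity is exact. The approximations of Section 3 serve only to bound the gap, the splitting and the overlaps.

Let $e(\lambda)$ be the ground energy of $H_q+\lambda\cos(\pi\theta_L/\ell)$. By Lemmas 1 and 2,
$$\tfrac12[e(\lambda)-e(-\lambda)]=c_1\lambda+O(\lambda^2/\omega),\qquad c_1=\langle\Omega|\cos(\pi\theta_L/\ell)|\Omega\rangle\ge\tfrac12e^{-\pi^2/4\beta}.$$
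Set $\omega=2\Delta$ and suppose that $|\alpha|/\Delta$ is below a small constant. By continuity, some $\lambda$ with $|\lambda|\le2|\alpha|/c_1$ makes the left side exactly $\alpha$. The gap is then at least $0.8\,\omega-2|\lambda|\ge\Delta$.

The two Hamiltonians on the right of (5) have real ground states $\psi_\pm$, both within $O(|\alpha|/\Delta)$ of $\Omega$. We take $\psi_z=T_z\psi_\pm$ according to the parity of $z$.

**Overlaps.** Put $t_i=e^{-i\ell Q_{2i}}$. Flipping bit $i$ gives the overlap $\langle\psi_+|t_i^{\pm1}|\psi_-\rangle$ or its complex conjugate. The reflection $\theta\to-\theta$ commutes with both Hamiltonians and exchanges $t_i$ with $t_i^{-1}$. It has the same eigenvalue on $\psi_+$ and $\psi_-$, since they are not orthogonal. Also, $t_i$ is a real matrix. All these overlaps therefore equal one real number $S_i$, independent of $z$.

In $\Phi$ we have $\langle t_i\rangle=\exp(-\frac12\ell^2\operatorname{Var}Q_{2i})\ge e^{-\beta/2}$. Up to a negligible error, then,
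$$S_i\ge e^{-\beta/2}-O(|\alpha|/\Delta). \tag{6}$$

**Two-body form.** Let cell $i$ hold the pair $(\theta_{2i-1},\theta_{2i})$, which has $d=q^2$ basis states $|x\rangle$. The Hamiltonian becomes
$$\sum_i(A_i+Z_iD_i)+\sum_iD_{i,i+1}.$$
Here $A_i$ is real and acts within a cell, while $D_i$ and $D_{i,i+1}$ are diagonal. After adding constants, each $A_i\pm D_i$ and each $D_{i,i+1}$ lies between 0 and $h=O(u+1/\mu)=O(n\Delta\ell^4)$.

Use one ancilla qubit for each basis state of a cell, as in the standard one-hot encoding [5]. With $s_x=|0\rangle\langle1|_x$ and $N_x=s_x^\dagger s_x$, replace $|x\rangle\langle x'|$ by $s_x^\dagger s_{x'}$. Then $A_i$ becomes a sum of fields and $XX+YY$ couplings. The diagonal terms become sums of $Z_iN_x$ and $N_xN_{x'}$, which are also two-body.

The number $N^{(i)}$ of excited qubits in each cell is conserved. When every $N^{(i)}=1$, we recover the rotor Hamiltonian exactly. To make this the lowest sector, add the two-body penalty
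$$(3h+\Delta)\sum_i(N^{(i)}-1)^2 .$$

To check that this suffices, note that a positive semidefinite matrix $k$ gives a positive semidefinite operator $\sum k_{xx'}s_x^\dagger s_{x'}$. So for fixed $z$, every cell term and link term remains positive in every sector. Suppose $b\ge1$ cells have $N^{(i)}\ne1$, and drop the at most $3b$ terms touching them. What remains is the rotor Hamiltonian with terms of total norm at most $3bh$ removed. The penalty is at least $b(3h+\Delta)$. The sector therefore lies at least $\Delta$ above the ground energy of $H(z)$.

Each qubit takes part in $O(d)$ terms of size $O(h)$, so $J=O(n\Delta\ell^{10})$. Choosing $\beta$ with $e^{-\beta/2}>S$ in (6) proves the main result.

**Theorem 1.** *For every $S<1$ there is $c>0$ such that, for all $n\ge2$ and $|\alpha|\le c\Delta$, there is an exact $(\alpha,\Delta,S)$-gadget made only of $Z$, $ZZ$ and $XX+YY$ terms. Its qubits form a line of $n$ cells, each with one data qubit and $O(\log^6n)$ ancillae. Couplings act only within a cell or between adjacent cells, and*
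$$J=O(\Delta\,n\log^{10}n).$$

## 5 Encoded Operators

Here we find the physical terms that act in a prescribed way on the dressed qubits of Theorem 1.

Diagonal data operators need no correction. By Section 4, single-qubit drivers satisfy
$$W^\dagger X_iW=S_iX_i$$
exactly, with $S_i\ge S$ at every position along the chain.

More generally, fix $r$ and let $O$ be a Hermitian operator on at most $r$ data qubits. Define
$$\sigma(z-z')=\langle\Omega|T_z^\dagger T_{z'}|\Omega\rangle .$$
This function is real and even. When $z$ and $z'$ differ in at most $r$ bits, Lemmas 1 and 2 give $\sigma\ge\frac12e^{-\beta r^2/2}$, provided $C_0$ is large in terms of $r$.

Divide each matrix element $O_{zz'}$ by $\sigma(z-z')$. The resulting operator $\tilde O$ is Hermitian, acts on the same qubits, and has norm $O(\|O\|)$. For $W_0|z\rangle=|z\rangle T_z|\Omega\rangle$, we have $W_0^\dagger\tilde OW_0=O$.

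Add a family $\tilde O_b$ to the gadget, and put $\Lambda=|\alpha|+\sum_b\|O_b\|$. The one-excitation sector remains invariant. Within it, treat the cosine and the $\tilde O_b$ as a perturbation $V$ of the $\lambda=0$ gadget, whose ground space is the range of $W_0$.

We use the standard first-order estimate [6]. If $\|V\|$ is a small fraction of the gap $\Delta$, the low-energy Hamiltonian equals $W_0^\dagger VW_0$ up to a constant, a rotation of size $O(\|V\|/\Delta)$ and an error $O(\|V\|^2/\Delta)$. Since $c_1\lambda=\alpha+O(\alpha^2/\Delta)$, this gives
$$H_{\rm eff}=\text{const}+\alpha Z^{\otimes n}+\sum_bO_b+O(\Lambda^2/\Delta).$$

In particular, the terms $X_iX_{i+1}$ that lock a minor-embedding chain in the rotated basis need only physical $XX$ and $YY$ couplings. The whole encoded chain flip is therefore available with two-body terms.

## 6 Performance Limits

This section shows that linear growth of $J$ is necessary, and that it is sufficient when connectivity is unrestricted.

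### 6.1 A sum rule

The bound also covers approximate gadgets and those that are not block diagonal. Its proof adapts the double-commutator argument used for low-lying states of ordered magnets [7,8]. Let $|e\rangle$ and $|o\rangle$ be the normalized uniform superpositions of even and odd strings, and let $\mathcal X=\sum_iX_i$ act on the data qubits.

**Theorem 2.** *Let $H$ have strength $J$, with each Pauli term acting on at most $r$ data qubits. Let $W$ be an isometry onto the span of its $2^n$ lowest eigenvectors, with $\|W^\dagger HW-E_0-\alpha Z^{\otimes n}\|\le\epsilon$. Put $\bar S=|\langle e|W^\dagger\mathcal XW|o\rangle|/n$. Then*
$$J\ge\frac nr\big(|\alpha|\bar S^2-2\epsilon\big).$$

*Proof.* Let $G=H-E_{\min}\ge0$, where $E_{\min}$ is the lowest eigenvalue of $H$. Then $W^\dagger GW$ is within $2\epsilon$ of $2|\alpha|$ times the projector onto the parity of higher energy. Let $\Psi$ be whichever of $W|e\rangle$ and $W|o\rangle$ has the other parity, so that $\|G\Psi\|\le2\epsilon$.

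The projector $WW^\dagger$ commutes with $G$, and $\|\mathcal X\|=n$. Hence
$$\langle\Psi|\mathcal XG\mathcal X|\Psi\rangle\ge2|\alpha|n^2\bar S^2-2\epsilon n^2 .$$
On the other hand,
$$\langle\Psi|\mathcal XG\mathcal X|\Psi\rangle=\tfrac12\langle\Psi|[\mathcal X,[H,\mathcal X]]|\Psi\rangle+\operatorname{Re}\langle\Psi|\mathcal X^2G|\Psi\rangle .$$
The last term is at most $2\epsilon n^2$. A Pauli string $P$ acting on $t\le r$ data qubits has $\|[\mathcal X,[P,\mathcal X]]\|\le4t^2\le4rt$. Summing over the terms of $H$ bounds the first term by $2rnJ$. Comparing the two estimates proves the theorem. ∎

An exact $(\alpha,\Delta,S)$-gadget with $|\alpha|<\Delta/2$ has $\epsilon=0$ and $\bar S\ge S$. A perturbative gadget whose encoding is within $\eta$ of appending a fixed ancilla state has $\bar S\ge1-2\eta$. Neither the geometry nor the number of ancillae enters the bound.

Taking $\Delta=|\alpha|/c$ shows that Theorem 1 is optimal up to its logarithmic factor.

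### 6.2 An Ising gadget that attains the bound

Chancellor, Zohren and Warburton [2] couple classical ancillae to the Hamming weight. Their ancilla states are orthogonal for different weights. We add strong transverse fields and retune the couplings to restore exactness.

Let $m=\sum_i(1-Z_i)/2$ and $\tau=5/12$, and consider
$$H=4\Delta m^2+b_1m+\sum_{j=1}^{n-1}w_j\big[(m-j)Z_j^{\rm a}-\tau X_j^{\rm a}\big].$$

**Theorem 3.** *For $|\alpha|\le2\Delta/5$, the coefficients can be chosen so that $H$ is an exact $(\alpha,\Delta,0.66)$-gadget with $J=O(n\Delta)$.*

*Proof.* For fixed $m$ the ancillae are independent. With $w_j>0$ and $\varrho(x)=\sqrt{x^2+\tau^2}$, the ground energy is
$$4\Delta m^2+b_1m-\sum_jw_j\varrho(m-j).$$
Matching this to $E_0+\alpha(-1)^m$ is an interpolation by multiquadrics [9]. Put $k(x)=\varrho(x+1)-2\varrho(x)+\varrho(x-1)>0$. The second differences match if
$$\sum_jk(m-j)w_j=8\Delta+4\alpha(-1)^m,\qquad m=1,\dots,n-1 . \tag{7}$$

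We have $k(0)=4/3$ and $\sum_{x\ne0}k(x)=2/3$. The right side of (7) lies in $[6.4\Delta,9.6\Delta]$. Solving equation $m$ for $w_m$ therefore defines a contraction of the box $[1.2\Delta,7.2\Delta]^{n-1}$ in the maximum norm. Its fixed point solves (7).

Choose $b_1$ to match the first difference at $m=0$. Since $\varrho$ is 1-Lipschitz, $b_1=O(n\Delta)$. This gives exactness and $J=O(n\Delta)$. The gap is at least $2\tau\min_jw_j\ge\Delta$.

Raising $m$ by one rotates the Bloch vector of ancilla $j$ through the angle
$$\delta_x=\arctan\frac{x+1}{\tau}-\arctan\frac x\tau,\qquad x=m-j .$$
The ground states are real and positive, so their overlap is at least $\prod_{x\in\mathbb Z}\cos(\delta_x/2)$. The factors with $x=0,-1$ multiply to $9/13$. The remaining angles sum to $\arctan(5/12)$ on each side. Using $\cos a\cos b\ge\cos(a+b)$, their factors multiply to at least $25/26$. The overlap is thus at least $225/338>0.66$. ∎

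Theorems 2 and 3 show that the optimal strength of an exact two-body gadget is $\Theta(n|\alpha|)$, for any fixed overlap $0<S\le0.66$.

## 7 Extension to Overlapping Gadgets

Section 5 combines one long Pauli string with few-body terms. To combine many non-commuting strings, we use a chain whose ancillae stay close to their vacuum.

For a term $\alpha P$ with $P=\sigma_1\cdots\sigma_k$, take ancillae $u_0,\dots,u_k$ and pairs $v_i,v_i'$ for $i=1,\dots,k$. Put
$$a_i=(s_{v_i}+s_{v_i'})/\sqrt2,\qquad b_i=(s_{v_i}-s_{v_i'})/\sqrt2 .$$
Write $|A|^2=A^\dagger A$, and let $N$ count the excited ancillae. Define
$$H_P=\nu N+g\sum_{i=1}^k\Big(|s_{u_{i-1}}-a_i|^2+|a_i-\sigma_ib_i|^2+|b_i-s_{u_i}|^2\Big),$$
$$V_P=-\lambda\big(X_{u_0}-\operatorname{sgn}(\alpha)X_{u_k}\big).$$
The middle term of the sum equals $(1-\sigma_i)N_{v_i}+(1+\sigma_i)N_{v_i'}$, so every term is two-body. The interaction graph is a chain of diamonds with a data qubit inside each. It is planar and has degree four.

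Swap $v_i$ with $v_i'$, and conjugate by $Z$ on $u_i$ and on all ancillae beyond it. This reverses the signs of $\sigma_i$ and $X_{u_k}$ and changes nothing else. The spectrum of $H_P+V_P$ thus depends on the data only through $P$. Such a combination of a permutation and spin flips is a combinatorial gauge symmetry in the sense of [10].

With one excitation, and after absorbing the signs $\sigma_i$, $H_P$ becomes $\nu+g\mathcal L$. Here $\mathcal L$ is the Laplacian of a path with $L'=3k+1$ vertices. Choose
$$g=\frac{\nu}{4\sinh^2(1/2L')}\le\nu L'^2 .$$
The homogeneous solution satisfying the left boundary condition is $\cosh((x-\frac12)/L')$. So the end-to-end entry $\Gamma$ and the two end diagonal entries $\Gamma_0$ of $(\nu+g\mathcal L)^{-1}$ are
$$\Gamma=\frac{\coth(1/2L')}{2g\sinh1},\qquad \Gamma_0=\Gamma\,\frac{\cosh(1-1/2L')}{\cosh(1/2L')}\le2\Gamma .$$
Restoring the signs multiplies $\Gamma$ by $P$. Finally set $\lambda^2=|\alpha|/2\Gamma$, which is at most $|\alpha|g$.

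**Theorem 4.** *Let $H_{\rm tar}=H_{\rm else}+\sum_j\alpha_jP_j$, where $H_{\rm else}$ is any data Hamiltonian and the $P_j$ are any Pauli strings, of weights $k_j$. Put $\Lambda=\|H_{\rm else}\|+\sum_j|\alpha_j|$ and take $\nu\ge100\Lambda$. Give each string its own chain, with couplings $O(\nu k_j^2)$, and let*
$$H=H_{\rm else}+\sum_j(H_{P_j}+V_{P_j}).$$
*Then $H$ has exactly $2^n$ eigenvalues below $\nu/2$. There is an isometry $W$ onto their eigenspace with*
$$\|W-1\otimes|\mathbf 0\rangle\|=O(\sqrt{\Lambda/\nu}),\qquad \|W^\dagger HW-H_{\rm tar}-E_0\|=O(\Lambda^2/\nu).$$
*For small $|\alpha|/\nu$, a single chain can be tuned to an exact $(\alpha,\nu/2,1-O(|\alpha|/\nu))$-gadget.*

*Proof.* Write $H_0=\sum_jH_{P_j}$, $V=\sum_jV_{P_j}$ and $\delta=\sqrt{\Lambda/\nu}\le1/10$. Let $\Pi$ now denote the projector onto the ancilla vacuum. Then $H_0\Pi=0$ and $H_0\ge\nu(1-\Pi)$.

*A relative bound.* Let $u$ be an end of a chain. The one-excitation matrix $\Gamma_0(\nu+g\mathcal L)-|u\rangle\langle u|$ is positive semidefinite. By the positivity observation of Section 4,
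$$\lambda_j^2N_u\le\lambda_j^2\Gamma_0H_{P_j}\le|\alpha_j|H_{P_j}.$$
Write $V=B+B^\dagger$, where $B$ collects the lowering operators. The Cauchy–Schwarz inequality gives
$$\|B\phi\|\le2\Big(\sum_j|\alpha_j|\Big)^{1/2}\|H_0^{1/2}\phi\| . \tag{8}$$
Let $R=H_0^{-1/2}(1-\Pi)$ and $C=RV\Pi$. Then $\|C\|\le2\sqrt\Lambda$ and $\|RVR\|\le4\delta$. Completing the square in (8) gives $H\ge-4\Lambda$.

On the complement of the vacuum, the compression of $H$ is at least $(1-4\delta-\delta^2)\nu\ge0.59\,\nu$. On the vacuum it is $H_{\rm else}$. By min–max, $2^n$ eigenvalues lie in $[-4\Lambda,\Lambda]$ and all the others are at least $0.59\,\nu$.

*The effective Hamiltonian.* $H_0$ conserves the excitation number of each chain, so different chains do not mix in $C^\dagger C$. By the choice of $\lambda_j$,
$$-C^\dagger C=E_0+\sum_j\alpha_jP_j$$
for a constant $E_0$. Also $C^\dagger RVRC=0$, since $V$ changes the excitation number by one.

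Let $W$ be an isometry onto the low eigenspace. Put $\mathcal E=W^\dagger HW$, $W_\Pi=\Pi W$ and $Y=H_0^{1/2}W$. The two blocks of $HW=W\mathcal E$ read
$$H_{\rm else}W_\Pi+C^\dagger Y=W_\Pi\mathcal E,$$
$$Y=-CW_\Pi-RVRY-RH_{\rm else}RY+R^2Y\mathcal E .$$
The last two terms together have norm at most $5\delta^2\|Y\|$. Hence $\|Y\|\le4\sqrt\Lambda$ and $\|(1-\Pi)W\|\le4\delta$. Iterating once,
$$Y=-CW_\Pi+RVRCW_\Pi+O(\delta^2\sqrt\Lambda).$$
The first block equation then gives
$$(H_{\rm else}-C^\dagger C)W_\Pi=W_\Pi\mathcal E+O(\Lambda\delta^2).$$
Multiply $W$ on the right by a unitary so that the square matrix $W_\Pi$ is positive. Then $W_\Pi=1+O(\delta^2)$, and both estimates follow.

*A single chain.* Take $P=Z^{\otimes n}$ and $H_{\rm else}=0$, and apply the argument to each block. By the gauge symmetry, the ground energy depends only on the parity. The half-splitting is continuous in the nominal $\alpha$ and equals $\alpha(1+O(|\alpha|/\nu))$, so it can be tuned to the desired value exactly. The ground states are real and within $O(\delta)$ of the vacuum. Their overlaps are therefore $1-O(\delta^2)$. ∎

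Any sum of Pauli strings of weight at most $k$ can thus be simulated to error $\epsilon\le\Lambda$ by two-body couplings of size $O(k^2\Lambda^2/\epsilon)$, with $3k+1$ ancillae per string.

## 8 Conclusion

An $n$-body parity interaction can be produced exactly by two-body couplings while single-qubit driving remains effective. The optimal energy scale is linear in $n$, and a quasi-one-dimensional layout reaches it up to logarithms. Overlapping, non-commuting strings can be handled at a cost quadratic in their weight.

Theorem 1 is an asymptotic result. Its constants and logarithmic powers are not optimized, and its qubits have polylogarithmic degree. The gadgets of Theorems 3 and 4 are much smaller. Exactness refers to a gadget alone: adding non-commuting terms introduces the error bounded in Sections 5 and 7. It remains open whether linear scaling is possible at bounded degree, or for arbitrary overlapping strings.

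## Appendix A: Perturbative Gadgets and Related Constructions

Perturbative locality reduction began with Kempe, Kitaev and Regev [11]. The direct gadgets of Jordan and Farhi [12] generate a weight-$k$ term at $k$th order. Repeated subdivision, as analysed by Bravyi, DiVincenzo, Loss and Terhal [13], has an overhead exponential in a polynomial of $k$.

Zhou and Aharonov [14] obtain polynomial strengths for approximate simulation of local Hamiltonians, using phase estimation and history states. Harley and Christandl [15] reduce the dependence on system size and precision by extrapolating observables of non-critical systems. Neither result gives an exact gadget or the optimal dependence on the weight.

Harley et al. [16] prove that locality-reducing gadgets with encoding error $\eta$ need strength $\Omega(1/\eta)$. Theorem 2 is complementary. It gives growth with the weight, and applies even when the encoding is far from the identity.

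Among non-perturbative methods, Ocko and Yoshida [17] treat topological codes. Subaşı and Jarzynski [18] remove a long string exactly, but their subspace need not have low energy and other terms can gain weight.

A harmonic chain ending in a cosine potential is the familiar model of a superinductor and a Josephson junction [19]. Nonlinear couplers of this general kind are known to mediate multi-qubit terms [20]. The contribution of Sections 3 and 4 is a two-body qubit realization with exact parity dependence and proved bounds at every $n$.
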